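# Haeupler's interactive coding theorem without meeting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler showed that an interactive protocol can be efficiently protected against an $\varepsilon$ fraction of errors at rate $1-O(\sqrt\varepsilon)$ if the errors are oblivious, and at rate $1-O(\sqrt{\varepsilon\log\log(1/\varepsilon)})$ if they are adaptive. We give one short proof of both bounds. When the two transcripts differ, the party with the longer one deletes a block. To find out which is longer, Alice sends a hash of her length and Bob applies minimum-distance decoding. The scheme has no meeting points, votes or counters, and its potential function is just the distance between the two transcripts.

## 1. Introduction

### 1.1 Model and theorem

Let $\Sigma\supseteq\{0,1\}$ be an alphabet of size $q$. Logarithms are binary unless a base is shown. In each round, Alice and Bob each either send a symbol or listen.

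In an $n$-round protocol $\Pi$, a party's action is a function of its input and its *transcript*, the string of symbols it has sent or received so far. (Any coins of $\Pi$ are fixed.) This function is defined on all strings. Without noise, exactly one party sends in each round. The speaking order may be irregular and may depend on the transcript.

The channel is the speak-or-listen channel of [GHS14, H14]. In an $N$-round simulation the adversary may corrupt at most $\varepsilon N$ rounds.

- An *oblivious* adversary fixes these rounds in advance, together with a map $\Sigma\to\Sigma$ for each.
- An *adaptive* adversary is computationally unbounded, knows the inputs, and decides as it watches the communication.

If both parties send, nothing is delivered. If both listen, they receive *idle symbols*, which do not count as corruptions. Until Section 6, the idle symbols are arbitrary but fixed in advance.

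**Theorem 1** (Haeupler [H14, Theorems 7.1 and 7.2]). *There are absolute constants $\varepsilon_0,C>0$ such that the following holds for every $0<\varepsilon\le\varepsilon_0$ and every $n$-round protocol $\Pi$ over any alphabet $\Sigma$. There is an $N$-round private-coin simulation over $\Sigma$ after which both parties output the noiseless transcript of $\Pi$ with probability at least $1-2^{-\varepsilon n}$, where*

*(a) $N\le n(1+C\sqrt\varepsilon)$ against oblivious adversaries;*

*(b) $N\le n\Big(1+C\sqrt{\varepsilon\big(1+\tfrac{\log\log(1/\varepsilon)}{\log q}\big)}\Big)$ against adaptive adversaries.*

*The parties run in time $\mathrm{poly}(n,\log q)$ and evaluate their action functions $O(n)$ times. If $\Pi$ is alternating, so is the simulation.*

Part (b) includes the improvement for large alphabets that [H14] states as a remark.

**Scope.** One may also let an adaptive adversary choose the idle symbols as it goes, as [H14] suggests. This changes nothing for alternating protocols. Section 6 shows that (b) still holds for every fixed speaking order.

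One case remains: adaptively chosen idle symbols together with a transcript-dependent speaking order. There we prove (b) only with $\log(1/\varepsilon)$ in place of $\log\log(1/\varepsilon)$. We also show that Theorem 7.2 of [H14], which asserts the correctness of a specific algorithm, is false if read to include this case.

### 1.2 Previous work

Interactive coding, and the idea of rewinding when hashes differ, are due to Schulman [Sch92, Sch96]. Kol and Raz [KR13] obtained rate $1-O(\sqrt{\varepsilon\log(1/\varepsilon)})$ for alternating protocols under random noise. Cohen and Samocha [CS19] obtained that rate deterministically against adversarial noise, using tree codes.

To our knowledge Haeupler's rates are still the best known, and all known proofs of them use his *meeting points* mechanism. See [Gel17] for a survey, [GKR19] for a later version of the analysis, and [FHRW24] for a small-memory extension. Explicit good tree codes have recently been found [DO26, Wan26], but we do not use them.

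The theorem has an easy proof when a symbol holds $\Theta(\log n)$ bits ([H14, Algorithm 1], simplifying [BK12]). The parties exchange hashes and transcript lengths, and on a mismatch the longer transcript is shortened. Over a small alphabet there is no room to send a length. This is the main difficulty.

To overcome it, [H14] gives each party four counters and lets the parties vote on rounded positions at doubling scales. The analysis uses a two-branch potential function with five constants and auxiliary bad-vote counts. It needs a five-case study of transitions, a separate upper bound on the potential, and three bounds on hash collisions.

### 1.3 What is new

We show that the easy large-alphabet argument works over every alphabet.

1. **Lengths can be tracked instead of sent.** After a failed comparison, the next block of about $1/\sqrt\varepsilon$ rounds is lost anyway; [H14] fills it with dummy symbols. We use it to send a hash of Alice's length. The length changes by at most one per block, so it has only $2^{O(n\sqrt\varepsilon)}$ possible histories. A union bound over all of them shows that Bob's decoder is wrong only $O(\varepsilon n)$ times (Lemma 3). This replaces the whole meeting points mechanism.
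2. **One count bounds the false matches for both adversaries** (Lemma 5). Parts (a) and (b) differ only in the value of one parameter.

Several ingredients are borrowed. From [H14] we keep the block structure, inner-product hashing from a small-bias seed, and the combination of a union bound over noise patterns with a short freshly randomized test. Tracking a moving point over a noisy channel is the subject of the trajectory codes of Ostrovsky, Rabani and Schulman [ORS09]; see also the layered codes of [GZ22]. The splicing argument in Lemma 3 follows the usual analysis of tree-code decoding [Sch96]. Letting a random labelling fail a bounded number of times overall is the idea behind potent tree codes [GMS11].

Apart from Hoeffding's inequality, we use two standard facts. Both are also used in [H14].

**Fact A** (small bias [NN93, AGHP92]). For all $k$ and $\delta>0$, a uniform seed of $O(\log k+\log(1/\delta))$ bits can be expanded, in time $\mathrm{poly}(k,\log(1/\delta))$, to a vector $X\in\mathbb F_2^k$ with $|\mathbb E(-1)^{\langle\alpha,X\rangle}|\le\delta$ for all $\alpha\ne0$.

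**Fact B** (good codes [Jus72]). For all $k$ and $E$, there is a binary code that encodes $k$ bits into $O(k+E)$ bits and corrects $E$ errors. It can be constructed, encoded and decoded in time $\mathrm{poly}(k+E)$.

## 2. Parameters and hashing

If $\varepsilon n<1$, run $\Pi$ unchanged, since the adversary cannot corrupt any round. So assume $\varepsilon n\ge1$. Extend $\Pi$ beyond round $n$ by letting the parties alternately send $0$.

Put $\kappa=0$ in case (a) and $\kappa=\lceil\log(eq/\varepsilon)\rceil$ in case (b). Define the following parameters; the constants are not optimized.

| Parameter | Meaning |
|---|---|
| $E=\lceil3\varepsilon n\rceil$ | bound on the number of corruptions |
| $m=30E$ | bound on the number of wasted iterations |
| $b=8(\kappa+91)$ | bits in a transcript hash |
| $c=2\lceil75\log_q(2b)\rceil$ | rounds in a test |
| $r=2\lceil5\sqrt{c/\varepsilon}\,\rceil$ | rounds in a block |
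| $R=\lceil n/r\rceil+2m$ | number of iterations |
| $a=\lceil56R/E\rceil$ | bits in a length hash |

In case (a), $c=O(1)$. In case (b), $c=O(1+\log\log(1/\varepsilon)/\log q)$. Since $r^2\ge100/\varepsilon$, we have
$$R/E\le \frac1{3\varepsilon r}+61\le \frac r{300}+61 .$$
So if $\varepsilon_0$ is small enough, then $a\le r/2$ and $c\le r$.

Call two $\ell$-bit strings *close* if they differ in fewer than $\ell/4$ positions. A *list* is a set of $E$ triples $(t,u,v)$ in which the indices $t\in\{1,\dots,R\}$ are distinct and each triple has $u\ne v$.

**Lemma 2** (hashing). *Let $\ell\ge24$. From a seed of $O(\ell E+\log(RL))$ bits one can compute, in polynomial time, functions $\varphi_1,\dots,\varphi_R:\mathbb F_2^L\to\mathbb F_2^\ell$ such that for every fixed list,*
$$\Pr\big[\varphi_t(u)\text{ and }\varphi_t(v)\text{ are close for all }(t,u,v)\text{ in the list}\big]\le2^{-\ell E/8}.$$

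*Proof.* Let $\varphi_t(u)=M_tu$, where the entries of all the $\ell\times L$ matrices $M_t$ come from one application of Fact A with $\delta=2^{-\ell E}$. Let $Y\in\mathbb F_2^{\ell E}$ be the concatenation of the vectors $M_t(u+v)$ over the list.

The bits of $Y$ are parities of disjoint nonempty sets of entries, so every nonempty parity of $Y$ has bias at most $\delta$. By Fourier inversion, $Y$ takes each value with probability at most $2^{-\ell E}+\delta$. This is twice the uniform probability.

By Hoeffding's inequality, a uniform $\ell$-bit string has weight below $\ell/4$ with probability at most $e^{-\ell/8}$. So the event has probability at most $2e^{-\ell E/8}\le2^{-\ell E/8}$. ∎

We apply Lemma 2 twice, with independent seeds:

- $g_1,\dots,g_R$ hash the integers $0,\dots,R$ to $a$ bits;
- $h_1,\dots,h_R$ hash transcripts of at most $Rr$ symbols to $b$ bits.

In both cases the inputs are encoded injectively in $\mathbb F_2^L$, with $L=O(Rr\log q)$.

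## 3. Tracking a walk

A *walk* is a sequence $x_0=0,x_1,\dots,x_\tau$ of nonnegative integers with $\tau\le R$ and $|x_t-x_{t-1}|\le1$.

Suppose Bob holds strings $z_1,z_2,\ldots\in\{0,1\}^a$. A sequence $w$ has a *mismatch* at time $t\ge1$ if $g_t(w_t)\ne z_t$. Bob's *estimate* $\hat x_t$ is the endpoint of a walk $w_0,\dots,w_t$ with the fewest mismatches, with ties broken by a fixed rule.

He computes the estimates by dynamic programming [Vit67]. The least number $D_t(v)$ of mismatches of a walk ending at $v$ at time $t$ satisfies
$$D_t(v)=\mathbf 1[g_t(v)\ne z_t]+\min_{|u-v|\le1}D_{t-1}(u).$$
This takes $O(R^2)$ hash evaluations in total.

For the analysis, a *shadow* of a walk $x$ is a sequence $y_0=0,y_1,\dots,y_\tau$ of nonnegative integers in which each $y_t$ is within $1$ of $y_{t-1}$ or of $x_{t-1}$. A *collision* is a time $t$ with $x_t\ne y_t$ and $g_t(x_t)=g_t(y_t)$. Call $g$ *good* if every walk has fewer than $E$ collisions with each of its shadows.

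**Lemma 3** (tracking).

*(i) $g$ is good with probability at least $1-2^{-E}$.*

*(ii) If $g$ is good and a walk $x_0,\dots,x_\tau$ has at most $f$ mismatches, then $\hat x_t\ne x_t$ for at most $2f+E$ times $t\le\tau$.*

*Proof.* (i) Walks and shadows can be extended, so it suffices to consider $\tau=R$. There are at most $3^R$ walks, $6^R$ shadows of each, and $2^R$ sets of times. By Lemma 2, the failure probability is at most
$$36^R\,2^{-aE/8}\le36^R\,2^{-7R}\le2^{-R}\le2^{-E}.$$

(ii) Call $t$ *wrong* if $\hat x_t\ne x_t$. We construct, by induction on $t$, a shadow $y^{(t)}$ of $x_0,\dots,x_t$ with two properties: it differs from $x$ at every wrong time up to $t$, and it has no more mismatches than $x_0,\dots,x_t$.

Start with $y^{(0)}=(0)$. If $t$ is not wrong, append $x_t$ to $y^{(t-1)}$.

If $t$ is wrong, let $w$ be the optimal walk ending at $\hat x_t$, and let $s<t$ be the last time with $w_s=x_s$. On the interval $(s,t]$, the walk $w$ has no more mismatches than $x$. Otherwise $w_0,\dots,w_s,x_{s+1},\dots,x_t$ would be a better walk. So we may take $y^{(t)}$ to be $y^{(s)}$ followed by $w_{s+1},\dots,w_t$.

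Now let $y=y^{(\tau)}$. Every wrong time has $x_t\ne y_t$, so it is a mismatch of $x$, a mismatch of $y$, or a collision. There are at most $f+f+E$ such times. ∎

## 4. The scheme

Whenever a party is not running $\Pi$, it follows the alternating schedule. Alice sends in odd rounds and Bob in even rounds, with $0$ as filler. A malformed message is read as a fixed default message.

**Setup.** Alice draws the seeds of $g$ and $h$ and sends them in a code that corrects $E$ errors.

The parties keep transcripts $T_A$ and $T_B$, which are initially empty and consist of blocks of $r$ symbols. Write $|T|$ for the number of blocks. In iteration $t=1,\dots,R$ they take the following two steps. Here $T_A$ and $T_B$ denote the transcripts at the start of the iteration.

> **Test** ($c$ rounds). Alice draws 75 independent uniform positions in $\{1,\dots,b\}$. She sends them together with the bits of $h_t(T_A)$ at those positions. Bob's *verdict* is yes if what he receives agrees with $h_t(T_B)$, and no otherwise. He sends his verdict in the last round. Alice's verdict is the one she receives.
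>
> **Work** ($r$ rounds). Each party acts on its own verdict.
>
> - *Either party, on yes:* run $\Pi$ for $r$ rounds from your transcript and append the resulting block. Bob also sets $z_t=g_t(|T_B|)$.
> - *Alice, on no:* send $g_t(|T_A|)$. If you receive $1$ in the last round, delete your last block, if there is one.
> - *Bob, on no:* let $z_t$ be the $a$ bits you receive, and compute $\hat x_t$. If $\hat x_t\ge|T_B|$, send $1$ in the last round. Otherwise send $0$ and delete your last block.

At the end, each party outputs the first $n$ symbols of its transcript.

**Length.** The test message has $(2b)^{75}\le q^{c/2}$ possible values, and $a\le r/2$, so all messages fit. The iterations take
$$R(r+c)\le n+nc/r+122Er=n+O(n\sqrt{c\varepsilon})$$
rounds.

The seeds have $O(R+E\log(q/\varepsilon)+\log n)=O(n\sqrt\varepsilon\log q)$ bits, where we used $\sqrt n\le n\sqrt\varepsilon$. Alice splits them into $\lfloor\log q\rfloor$ pieces and encodes each piece by Fact B. She sends the codewords in parallel, one bit of each per symbol. This takes $O(n\sqrt\varepsilon)$ rounds.

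Hence $N=n(1+O(\sqrt{c\varepsilon}))$, as Theorem 1 requires. For small $\varepsilon_0$ we have $N\le2n$. So there are at most $E$ corruptions, and Bob always decodes the seeds correctly. The claims about running time and alternation are clear from the description.

## 5. Correctness

Fix the inputs, the idle symbols and the adversary's coins. Call an iteration

- *corrupted* if it contains a corrupted round;
- *smooth* if it is uncorrupted and starts with $T_A=T_B$, and *rough* otherwise;
- a *false match* if it is uncorrupted, starts with $T_A\ne T_B$, and has verdict yes.

In an uncorrupted iteration the two verdicts are equal.

**Lemma 4** (progress).

*(i) If there are fewer than $m$ rough iterations, both outputs are correct.*

*(ii) If $g$ is good and there are at least $m$ rough iterations, then at least $2E$ of the first $m$ are false matches.*

*Proof.* Let $p$ be the number of initial blocks on which $T_A$ and $T_B$ agree, and let $d=|T_A|+|T_B|-2p$. Thus $d$ is the distance between $T_A$ and $T_B$ in the tree of block sequences. In any iteration each party moves along at most one edge of this tree. So $p$ falls by at most $1$, and $d$ grows by at most $2$.

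(i) Every common prefix of $T_A$ and $T_B$ is a prefix of the noiseless transcript. This follows by induction on its length: after a correct prefix exactly one party sends, and that party records the correct next symbol.

In a smooth iteration both verdicts are yes, and both parties append the same block. So $p$ grows by $1$ and $d$ stays $0$. At the end, $p\ge R-2m\ge n/r$, and the outputs are correct.

(ii) Stop at the end of the $m$-th rough iteration. Let $f$ be the number of iterations so far that are corrupted or false matches. Let $x_0=0$, and let $x_t$ be $|T_A|$ at the start of iteration $t$. Then $x$ is a walk.

Outside those $f$ iterations we have $z_t=g_t(x_t)$. Indeed, on no, Bob receives this value, and on yes, $T_A=T_B$. By Lemma 3, $\hat x_t\ne x_t$ in at most $2f+E$ iterations.

Call a rough iteration *bad* if it is corrupted, is a false match, or has $\hat x_t\ne x_t$. The number $\beta$ of bad iterations is at most $3f+E$.

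In a rough iteration that is not bad, the transcripts differ, both verdicts are no, and Bob compares the true lengths. So exactly one party deletes a block, and its transcript is at least as long as the other. That transcript is not a prefix of the other, so $d$ falls by $1$.

Since $d$ starts at $0$ and is never negative, $m-\beta\le2\beta$. Therefore
$$30E=m\le3\beta\le9f+3E,$$
so $f\ge3E$. At most $E$ iterations are corrupted, so at least $2E$ are false matches. ∎

**Lemma 5** (few false matches). *Fix $g$. The probability that there are at least $m$ rough iterations, with at least $2E$ false matches among the first $m$, is at most $2\cdot2^{-E}$.*

*Proof.* Call iteration $t$ *split* if it starts with $T_A\ne T_B$. Call a split iteration *weak* if $h_t(T_A)$ and $h_t(T_B)$ are close. False matches are split, and split iterations are rough. So the event of the lemma implies one of the following two events.

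**Event 1: there are at least $m$ rough iterations, and at least $E$ of the first $m$ are weak.**

The *noise pattern* of a run records which rounds are corrupted and how. An oblivious adversary has a single noise pattern. For an adaptive adversary we record the symbol delivered in each corrupted round, which gives at most
$$q^E\sum_{j\le E}\binom{2n}{j}\le(2enq/E)^E\le(eq/\varepsilon)^E$$
patterns. In both cases there are at most $2^{\kappa E}$.

The functions $h_t$ and Alice's test positions affect the Work steps only through the verdicts. In a smooth iteration both verdicts are yes. Whether an iteration is smooth is determined by the noise pattern and the earlier Work steps.

So, by induction on $t$, the noise pattern and the $2m$ verdicts of the first $m$ rough iterations determine the triples $(t,T_A,T_B)$ of those iterations, without reference to $h$. Choosing $E$ split iterations among them gives a list. We obtain a family of at most
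$$2^{\kappa E}\cdot4^m\cdot2^m=2^{(\kappa+90)E}$$
lists, and this family does not depend on $h$.

Event 1 requires all the hash pairs of one of these lists to be close. By Lemma 2, it has probability at most $2^{(\kappa+90)E}\,2^{-bE/8}=2^{-E}$.

**Event 2: at least $E$ of the first $m$ split iterations are false matches and are not weak.**

Whether an iteration is split, and whether it is weak, are determined before Alice draws her positions. Suppose it is split and not weak. A false match requires all 75 positions to miss the coordinates where the two hashes differ. Conditioned on the entire past, this has probability at most $(3/4)^{75}<2^{-31}$.

A union bound over the choices of $E$ of the first $m$ split iterations shows that Event 2 has probability at most $2^m\,2^{-31E}=2^{-E}$. ∎

**Proof of Theorem 1.** Section 4 established the length and the running time. By Lemma 4, the simulation fails only if $g$ is not good or the event of Lemma 5 occurs. By Lemmas 3 and 5, this has probability at most $3\cdot2^{-E}\le2^{-\varepsilon n}$, since $\varepsilon n\ge1$. ∎

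**Remarks.** Independent random errors of probability $\varepsilon$ are covered by (a) at error rate $2\varepsilon$ and a Chernoff bound.

If the test positions come from shared randomness that the adversary does not see before the iteration, Alice need not send them. We may then take $c=150$, and the same proof gives rate $1-O(\sqrt\varepsilon)$ against adaptive adversaries.

## 6. Adaptively chosen idle symbols

The proof of Theorem 1 is complete. We now let the adaptive adversary also choose the idle symbols as it goes, free of charge. The union bound in [H14, Lemma 7.7] counts only corruptions, so it does not account for these choices. In our proof they affect only the count in Event 1.

**Proposition 6.** *Against this stronger adversary:*

*(i) Theorem 1(b) holds for every $\Pi$ whose speaker depends only on the round number.*

*(ii) Theorem 1(b) holds for every $\Pi$ if $\log\log(1/\varepsilon)$ is replaced by $\log(1/\varepsilon)$.*

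*Proof.* (i) Stamp each block with the iteration in which it was appended, and regard the stamps as part of the transcript when comparing transcripts. Let $S_A$ and $S_B$ be the two sequences of stamps. Enlarge the domain of $h_t$ to contain stamp sequences and stamped transcripts.

The test now compares $h_t(S_A)$ with $h_t(S_B)$, and $h_t(T_A)$ with $h_t(T_B)$, at the same 75 positions. Bob says yes if both comparisons pass. Take $b=8(\kappa+127)$ and $c=2\lceil75\log_q(4b)\rceil$. Lemmas 3 and 4 are unchanged.

The *witness* of a split iteration is the pair $(S_A,S_B)$ if $S_A\ne S_B$, and $(T_A,T_B)$ otherwise. Call the iteration weak if the two hashes of its witness are close. The bound on Event 2 is unchanged.

For Event 1, record each party's move (append, delete or neither) in place of its verdict. The moves before iteration $t$ determine $S_A$ and $S_B$.

Suppose $S_A=S_B$. Then for each $i$, the two $i$-th blocks were appended in the same iteration, on top of the present first $i-1$ blocks. Both parties were running the same rounds of $\Pi$, so no round was idle. By induction on $i$, the stamps and the noise pattern determine $T_A$ and $T_B$.

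Hence the noise pattern and the earlier moves determine whether iteration $t$ is rough and, if it is split, its witness. In a smooth iteration both parties append. So there are at most $2^{\kappa E}9^m2^m\le2^{(\kappa+126)E}$ lists, and Event 1 again has probability at most $2^{-E}$.

(ii) Use the scheme of Section 4. Idle rounds occur only in the Work steps of rough iterations. Add the at most $2rm$ idle symbols to the data counted in Event 1. This multiplies the count by $q^{2rm}$, which we offset by adding $8\lceil60r\log q\rceil$ to $b$.

To set the parameters, first take $c=2\lceil C'(1+\log_q(1/\varepsilon))\rceil$, then define $r$ as before, and then $b$. For small $\varepsilon$ we have $r\le1/\varepsilon$, so $b=O(\varepsilon^{-1}\log q)$. The test therefore fits in $c$ rounds if $C'$ is a large constant. The setup grows by $O(rE)$ rounds, so again $N=n(1+O(\sqrt{c\varepsilon}))$. ∎

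The original algorithm does not achieve the $\log\log$ bound in the case left by (i).

**Proposition 7.** *For all small $\varepsilon$ and infinitely many $n$, there is a binary protocol with a transcript-dependent speaking order on which Algorithm 4 of [H14] fails with probability at least $1/2$ against the stronger adversary.*

*Proof.* We use the following features of that algorithm.

- It has blocks of $r=\Theta(\sqrt{\varepsilon^{-1}\log\log(1/\varepsilon)})$ rounds. For $n$ divisible by $r$, it runs at most $n/r+D\varepsilon n$ iterations, where $D$ is a constant. Each iteration appends at most one block.
- Each test begins with an inner-product hash of $o=\Theta(\log(1/\varepsilon))$ bits. The coefficients are distinct bits of a $\delta$-biased string whose seed is sent at the start, where $\delta=2^{-\Theta(n/r)}$.
- As long as these hashes of the two transcripts agree and the tests are uncorrupted, both parties keep appending blocks. The adversary can force the same result by forging a test, at a cost of $O(\log\log(1/\varepsilon))$ corruptions.

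In each block of our protocol, Alice first sends an input bit that names the speaker of the remaining $r-1$ rounds. Take the input on which she always names Bob. Let $k=\lfloor r/(2o)\rfloor$.

In iterations $1,k+1,2k+1,\dots$, the adversary flips Alice's bit. Both parties then listen for $r-1$ rounds, so the adversary freely chooses $r-1$ coordinates of $T_A\oplus T_B$. It leaves the next $k-1$ blocks alone, and these are the same for both parties.

Making the next $k$ hashes agree is a system of $ko\le r/2$ linear equations in the $r-1$ free bits. The adversary knows this system in advance. By Fourier inversion, a fixed nonempty sum of its coefficient rows vanishes with probability at most $2^{1-r}+\delta$. So for large $n$, the rows are independent and the system is solvable except with probability
$$2^{r/2}(2^{1-r}+\delta)\le2^{2-r/2}.$$
If the system is unsolvable, the adversary forges those $k$ tests at cost $O(r)$. The expected cost is thus at most $2$ corruptions per $k$ iterations.

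The adversary continues for the first $\lfloor D\varepsilon n\rfloor+1$ iterations, at expected total cost $O(\varepsilon n/k)$. Since $k\to\infty$ as $\varepsilon\to0$, Markov's inequality shows that the cost is at most $\varepsilon n$ with probability at least $1/2$.

In that case Bob's first block is still wrong when fewer than $n/r$ iterations remain. His final transcript is therefore wrong or incomplete. ∎

Proposition 7 concerns that algorithm only and is not a lower bound for all schemes. In particular, we make no claim about the scheme of [FHRW24], whose theorem is stated for this model with inverse-polynomial failure probability.
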